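\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{algorithm,algorithmic}

\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Dual}{\mathcal{D}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bl}{\boldsymbol{l}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\bzero}{\boldsymbol{0}}
\DeclareMathOperator{\wal}{wal}
\DeclareMathOperator{\err}{err}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\allowdisplaybreaks

\begin{document}

\title{Fast component-by-component construction \\ of Sobol' direction numbers \\ with dimension-independent error bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
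\maketitle

\begin{abstract}
We show how to choose the direction numbers of a Sobol' sequence so that it attains the dimension-independent convergence order of lattice rules constructed component by component. In the weighted Sobolev space with weights $\gamma_j$ we obtain a worst-case error $O(N^{-1+\varepsilon})$, uniformly in the dimension and without any shift, whenever $\sum_j\gamma_j^{1/2}<\infty$. For $\gamma_j=j^{-\beta}$ this lowers the requirement from $\beta>3$ to $\beta\ge2$. The direction numbers for $s$ coordinates and all sample sizes up to $N$ are found deterministically in at most $O(sN\log N)$ operations.

We also prove that almost every choice of direction numbers has convergence exponent exactly $\min(1,\beta/2)$, while some choices have exponent at most $\beta/2-1/4$. Digit interlacing extends the upper bounds to higher order.
\end{abstract}

\section{Introduction}

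A quasi-Monte Carlo rule estimates an integral over the unit cube by an average,
\[
  I(f):=\int_{[0,1]^s}f(\bx)\,\mathrm{d}\bx
  \quad\approx\quad
  Q(f):=\frac1N\sum_{n=0}^{N-1}f(\bx_n).
\]
In applications the nodes are very often the first $N$ points of a \emph{Sobol' sequence} \cite{Sob67}. The $j$th coordinate of such a sequence is determined by a primitive polynomial over $\F_2$, of degree $e_j$ say, and by $e_j$ free parameters, the initial \emph{direction numbers}. We call a choice of these parameters for all coordinates a \emph{table}.

The table is known to affect the accuracy, and many ways of choosing it have been proposed. They include Sobol's Properties~A and~A$'$ \cite{Sob76,SAKK11}, random initialization \cite{Jac02}, the optimization of two-dimensional projections by Joe and Kuo \cite{JK08}, and computer searches with weighted figures of merit \cite{LMGP20}; see \cite{Har19} for a numerical comparison. To our knowledge, none of these choices has been proved to give a better dimension-independent convergence order than an arbitrary table. The classical quality parameter cannot distinguish between tables, since it always equals $t=\sum_{j\le s}(e_j-1)$, see \cite{DN08}.

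This leaves a gap in the theory of weighted Sobolev spaces \cite{SW98}, where a weight $\gamma_j$ measures the importance of the $j$th variable. For shifted lattice rules \cite{Kuo03} and shifted polynomial lattice rules \cite{DKPS05}, the \emph{component-by-component} (CBC) construction gives the order $N^{-\tau/2}$, uniformly in $s$, whenever $1\le\tau<2$ and $\sum_j\gamma_j^{1/\tau}<\infty$. For $\gamma_j=j^{-\beta}$ the order is thus $N^{-1+\varepsilon}$ as soon as $\beta\ge2$. Dimension-independent bounds for Sobol' sequences go back to Wang \cite{Wan02,Wan03}; see \cite{YH05,DP20} for related results. They rest on the $t$-values of the projections, which in effect replace $\gamma_j$ by $4^{e_j}\gamma_j$. Since $4^{e_j}$ grows slightly faster than $j^2$, this approach needs at least $\beta>3$. The question is whether the loss is inherent in Sobol's construction or can be removed by the choice of the table.

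We show that it can be removed. Given $M$, our algorithm produces a table for which the worst-case error of the first $N$ points is at most
\[
  C\,N^{-\min(1,\beta/2)+\varepsilon}\qquad\text{for all $s\ge1$ and all $N\le2^M$,}
\]
with $C$ independent of $s$, $N$ and $M$. The same table serves all $\beta>1$, and the algorithm can also be adapted to arbitrary weights with $\sum_j\gamma_j^{1/2}<\infty$ (Corollary~\ref{cor:weights}). No shift or scrambling is involved, and the output is an ordinary table that any Sobol' generator can use. The first $s$ coordinates cost at most $O(sM2^M)$ operations, and $O(s2^M)$ when $\log M\le s\le2^M/M^3$ (Theorem~\ref{thm:fast}). We also show that almost every table satisfies the bound for all $N$ at once, and that its exponent is exactly $\min(1,\beta/2)$. Some tables, however, have exponent at most $\beta/2-1/4$, so a choice really has to be made (Theorem~\ref{thm:lower}). Interlaced Sobol' sequences with suitable tables attain the dimension-independent orders of higher order polynomial lattice rules (Theorem~\ref{thm:higher}).

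The usual CBC argument averages over the newest component and gains a factor $1/N$. It fails here, because the $j$th coordinate has only $e_j(e_j-1)/2$ free bits, however large $N$ is. We use instead that the dual net, written as a set of rational functions, does not depend on the table. The table only decides which weight each rational function receives. Averaging over the table gains a factor $2^{-e_j}$ in each coordinate, and this exactly cancels the loss in the $t$-value. To turn the average into an algorithm, the search criterion has to include all coordinates that are yet to be chosen. Their contribution turns out to be a multiplicative function of the point index, which we compute by a sieve.

The underlying block structure is Tezuka's $(0,\boldsymbol{e},s)$-property \cite{Tez13}. The closest earlier work is that of Suzuki \cite{Suz25}, who scrambles whole blocks of $e_j$ digits and obtains gain coefficients of order $\log s$. That result concerns the variance of randomized points, which are no longer Sobol' points. We also use pessimistic estimators \cite{Rag88}, and a weighted sum of criteria over several sample sizes as in the theory of extensible lattice rules \cite{HN03,CKN06,DPW08}.

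Our results have two limitations. For $\beta<2$ we do not decide whether some exceptional table exceeds the exponent $\beta/2$. Also, the fast algorithm needs $M$ in advance, and we make no claim about the cost of finding one table for all $N$. The paper contains no numerical experiments.

Section~\ref{sec:background} collects the background. The construction is given in Section~\ref{sec:cbc} and its fast form in Section~\ref{sec:fast}. Sections~\ref{sec:upper} and~\ref{sec:lower} contain the upper and lower bounds on the worst-case error.

\section{Background}\label{sec:background}

For $k\in\N_0=\{0,1,\ldots\}$ write $k=\sum_{i\ge1}\kappa_i2^{i-1}$ in binary. Let $\mu(k)$ be the largest $i$ with $\kappa_i=1$, and $\mu(0)=0$. For $\bk\in\N_0^s$ put $\mu(\bk)=\sum_j\mu(k_j)$ and $u(\bk)=\{j:k_j\ne0\}$. For $x=\sum_{i\ge1}\xi_i2^{-i}\in(0,1)$, with the terminating expansion where there is one, let $\nu(x)$ be the smallest $i$ with $\xi_i=1$. We use $\mu$ and $\nu$ for the last and first non-zero position of a bit vector as well. The Walsh functions are
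\[
  \wal_k(x)=(-1)^{\sum_i\kappa_i\xi_i},\qquad \wal_{\bk}(\bx)=\prod_j\wal_{k_j}(x_j).
\]

We identify an integer $n=\sum_i n_i2^{i-1}$ with its bit vector and with the polynomial $\sum_in_iX^{i-1}\in\F_2[X]$. Thus $n<2^m$ means $\deg n<m$. For a Laurent series $F\in\F_2((X^{-1}))$ let $\chi(F)=-1$ if the coefficient of $X^{-1}$ is $1$, and $\chi(F)=1$ otherwise. We put $\deg0=-\infty$.

\subsection{Sobol' sequences}

Let $p_1=X$, let $p_2,p_3,\ldots$ be all primitive polynomials over $\F_2$ in order of non-decreasing degree, and put $e_j=\deg p_j$. The number $\pi_e=\varphi(2^e-1)/e$ of primitive polynomials of degree $e$ satisfies
\begin{equation}\label{eq:pi}
  \frac{2^e}{4e^2}\le\pi_e\le\frac{2^e}{e},
\end{equation}
because $\varphi(n)\ge n/(r+1)$ when $n$ has $r$ distinct prime factors. It follows that $j\le2^{e_j+1}$ and $2^{e_j}=O(j\log^2(j+1))$. Our upper bounds on the error use only that the $p_j$ are distinct and irreducible. When a single coordinate is considered we often omit the index $j$.

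\begin{definition}[Sobol' sequence]
Let $p_j=X^e+a_1X^{e-1}+\cdots+a_e$. For $1\le i\le e$ choose an odd multiple $v_i\in(0,1)$ of $2^{-i}$, and for $i>e$ put
\begin{equation}\label{eq:rec}
  v_i=a_1v_{i-1}\oplus\cdots\oplus a_ev_{i-e}\oplus2^{-e}v_{i-e},
\end{equation}
where $\oplus$ is digitwise addition modulo $2$. The $j$th coordinate of the point $\bx_n$ is $x_{n,j}=n_1v_1\oplus n_2v_2\oplus\cdots$.
\end{definition}

Let $c_{r,i}$ be the $r$th digit of $v_i$. The generating matrix $C_j=(c_{r,i})$ is upper triangular with unit diagonal. Its leading $e_j\times e_j$ block $T_j$ is an arbitrary matrix of this kind and encodes the initial direction numbers. A \emph{table} is therefore a sequence $T=(T_1,T_2,\ldots)$. In a \emph{random table} the $T_j$ are independent and uniformly distributed, and ``almost every'' refers to this measure.

We describe the rows of $C_j$ by the series $L_r=\sum_{i\ge1}c_{r,i}X^{-i}$. The following lemma is known, see \cite{Tez93,FL16}.

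\begin{lemma}\label{lem:rows}
For $1\le r\le e$ the series $y_r=pL_r$ is a polynomial of degree $e-r$, and
\[
  L_{(\ell-1)e+r}=y_r/p^\ell\qquad\text{for all }\ell\ge1.
\]
\end{lemma}
\begin{proof}
For $i>e$ the $r$th digit of \eqref{eq:rec} gives $c_{r,i}+a_1c_{r,i-1}+\cdots+a_ec_{r,i-e}=c_{r-e,i-e}$, where the right side is $0$ if $r\le e$. The left side is the coefficient of $X^{e-i}$ in $pL_r$. So the part of $pL_r$ with negative exponents is $0$ for $r\le e$ and $L_{r-e}$ for $r>e$. Since $\deg(pL_r)=e-r$, the claims follow.
\end{proof}

The first row of $T_j$ consists of the first $e$ coefficients of $y_1/p$. It therefore corresponds bijectively to $y_1$, which can be any of the $2^{e-1}$ polynomials of degree $e-1$.

\subsection{The dual net}

Let $\G_j$ be the additive group of rational functions of negative degree whose denominator is a power of $p_j$. The \emph{order} of $R\in\G_j$ is the exponent of $p_j$ in its reduced denominator. By Lemma~\ref{lem:rows}, $y_1,\ldots,y_e$ form a basis of the polynomials of degree less than $e$. Hence
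\[
  k\mapsto R_j(k):=\sum_{r\ge1}\kappa_rL_r
\]
is a bijection from $\N_0$ onto $\G_j$, and $R_j(k)$ has order $\lceil\mu(k)/e_j\rceil$.

By partial fractions, the sum $\G=\bigoplus_{j\ge1}\G_j$ is direct. For $R=\sum_jR_j\in\G$ we write $u(R)=\{j:R_j\ne0\}$, and for $\bk\in\N_0^s$ we put $R(\bk)=\sum_jR_j(k_j)$. The $r$th digit of $x_{n,j}$ is the coefficient of $X^{-1}$ in $nL_r$, so
\begin{equation}\label{eq:char}
  \wal_{\bk}(\bx_n)=\chi(nR(\bk)),
  \qquad
  \frac1{2^m}\sum_{n<2^m}\chi(nR)=
  \begin{cases}1&\text{if }\deg R<-m,\\0&\text{otherwise,}\end{cases}
\end{equation}
for all $R\in\G$.

\begin{definition}[Dual net]
The dual net of the first $2^m$ points in dimension $s$ is
\[
  \Dual_{m,s}=\{\bk\in\N_0^s:\deg R(\bk)<-m\}.
\]
\end{definition}

The groups $\G_j$ and the condition $\deg R<-m$ do not involve the table. Only the bijections $k\mapsto R_j(k)$ do.

\subsection{Function spaces and the worst-case error}

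The worst-case error of a rule $Q$ in a normed space is the supremum of $|I(f)-Q(f)|$ over the unit ball. Fix positive weights $\gamma_1,\gamma_2,\ldots$ and put $\gamma_u=\prod_{j\in u}\gamma_j$. The \emph{weighted Sobolev space} of \cite{SW98} has the reproducing kernel $\prod_{j\le s}(1+\gamma_j\min(1-x_j,1-x_j'))$. The squared worst-case error in this space equals
\begin{equation}\label{eq:wce}
  \sum_{\emptyset\ne u\subseteq\{1,\ldots,s\}}\gamma_u\int_{[0,1]^{u}}\Delta_u(\bt)^2\,\mathrm{d}\bt,
\end{equation}
see \cite{SW98}. Here $\Delta_u(\bt)$ is the proportion of nodes with $x_j<t_j$ for all $j\in u$, minus $\prod_{j\in u}t_j$. We write $\err_{N,s}$ for the worst-case error of the first $N$ Sobol' points.

For an integer $\alpha\ge2$, let $\mu_\alpha(k)$ be the sum of the $\alpha$ largest positions $i$ with $\kappa_i=1$, or of all such positions if there are fewer. The \emph{Walsh space} $\mathcal{W}_{\alpha,s,\gamma}$ of \cite{Dic08} consists of the Walsh series $\sum_{\bl}\widehat f_{\bl}\wal_{\bl}$ with finite norm
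\[
  \sup_{\bl\in\N_0^s}\frac{|\widehat f_{\bl}|}{r_\alpha(\bl)},
  \qquad r_\alpha(\bl)=\gamma_{u(\bl)}\,2^{-\sum_i\mu_\alpha(l_i)}.
\]
The worst-case error of a digital net in this space is the sum of $r_\alpha(\bl)$ over the non-zero elements of its dual net \cite[Section~2.3]{BDLNP12}.

\section{The component-by-component construction}\label{sec:cbc}

\subsection{A quality criterion}

Put $\lambda_i=1/(i(i+1))$, so that $\lambda_1+\cdots+\lambda_i=i/(i+1)$, and define
\[
  \rho(k)=2^{-\mu(k)}\lambda_{\mu(k)}\qquad(k\ge1).
\]
Let $\eta=(\eta_u)$ be positive numbers, indexed by the finite non-empty sets $u\subset\N$, with $\Lambda:=\sum_u\eta_u<\infty$. Our criterion is
\[
  S_s(m)=\sum_{\bzero\ne\bk\in\Dual_{m,s}}\eta_{u(\bk)}\prod_{j\in u(\bk)}\rho(k_j).
\]

\begin{definition}
Let $K>0$ and $M\in\N\cup\{\infty\}$. A table is \emph{$(K,M)$-good for $\eta$} if
\[
  S_s(m)\le K(m+1)(m+2)\,2^{-m}
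\]
for all $s\ge1$ and all integers $m$ with $0\le m\le M$.
\end{definition}

We transfer $\rho$ to $\G_j$ by setting $\rho_j(R_j(k))=\rho(k)$. This function depends on $T_j$. The next lemma bounds its mean by a quantity that depends only on the order.

\begin{lemma}\label{lem:mean}
Let $R\in\G_j$ have order $\ell\ge1$, and let $e=e_j$. For uniformly distributed $T_j$,
\[
  \E\,\rho_j(R)\le\bar\rho_j(R):=2^{-\ell e}\sum_{i=(\ell-1)e+1}^{\ell e}\lambda_i.
\]
\end{lemma}
\begin{proof}
Write $R=f/p^\ell=R_j(k)$, let $Y=f\bmod p\ne0$, and put $\kappa'=(\kappa_{(\ell-1)e+r})_{r=1}^e$. By Lemma~\ref{lem:rows} we have $Y=\sum_r\kappa'_ry_r$, that is, $Y/p=\sum_r\kappa'_rL_r$. Let $b$ be the row vector of the coefficients of $X^{-1},\ldots,X^{-e}$ in $Y/p$. It is non-zero, depends only on $R$, and satisfies $b=\kappa'T_j$.

Hence $\kappa'=bT_j^{-1}$, where $T_j^{-1}$ is again uniformly distributed on the unit upper triangular matrices. With $i_0=\nu(b)$, the entries of $\kappa'$ before position $i_0$ vanish, the entry at $i_0$ is $1$, and the later entries are independent uniform bits. The event $\mu(k)=(\ell-1)e+r$ is impossible for $r<i_0$. For $r\ge i_0$ it forces the last $e-r$ entries to vanish, so its probability is at most $2^{r-e}$. Therefore
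\[
  \E\,\rho_j(R)\le\sum_{r=1}^e2^{r-e}\,2^{-(\ell-1)e-r}\lambda_{(\ell-1)e+r}=\bar\rho_j(R).\qedhere
\]
\end{proof}

For $d\ge0$ we now use the true weights in the first $d$ coordinates and the upper bounds in all later ones:
\[
  B_d(m)=\sum_{\substack{0\ne R\in\G\\ \deg R<-m}}\eta_{u(R)}
  \prod_{\substack{j\in u(R)\\ j\le d}}\rho_j(R_j)\prod_{\substack{j\in u(R)\\ j>d}}\bar\rho_j(R_j).
\]
This quantity depends only on $T_1,\ldots,T_d$.

\begin{lemma}\label{lem:B}
For all $m\ge0$ and $d\ge1$,
\[
  S_d(m)\le B_d(m),\qquad \E_{T_d}B_d(m)\le B_{d-1}(m),\qquad B_0(m)\le\Lambda\,2^{-m}.
\]
\end{lemma}
\begin{proof}
The terms of $B_d(m)$ with $u(R)\subseteq\{1,\ldots,d\}$ add up to $S_d(m)$, which proves the first claim. The second follows termwise from Lemma~\ref{lem:mean}, because the range of summation does not depend on the table.

For the third, fix $u=u(R)$ and the orders $\ell_j\ge1$ for $j\in u$, and put $q=\prod_{j\in u}p_j^{\ell_j}$. Then $R=f/q$ with $f\ne0$ and $\deg f<\deg q-m$, so there are at most $2^{\deg q-m}$ such $R$. Each of them has
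\[
  \prod_{j\in u}\bar\rho_j(R_j)=2^{-\deg q}\prod_{j\in u}\ \sum_{i=(\ell_j-1)e_j+1}^{\ell_je_j}\lambda_i.
\]
Summing over the orders and using $\sum_i\lambda_i=1$, we see that $u$ contributes at most $\eta_u2^{-m}$.
\end{proof}

\subsection{The algorithm in general form}

For $M\in\N\cup\{\infty\}$ we combine the sample sizes into the single quantity
\[
  \Phi_d=\sum_{m=0}^M\lambda_{m+1}\,2^mB_d(m).
\]
Lemma~\ref{lem:B} gives $\Phi_0\le\Lambda$ and $\E_{T_d}\Phi_d\le\Phi_{d-1}$. The choice in Algorithm~\ref{alg:general} is therefore always possible.

\begin{algorithm}[H]
\caption{CBC construction of direction numbers, general form}\label{alg:general}
\begin{algorithmic}
\STATE \textbf{Input:} $M$ and $\eta$
\FOR{$d=1,2,\ldots$}
\STATE Keeping $T_1,\ldots,T_{d-1}$ fixed, choose $T_d$ such that $\Phi_d\le\Phi_{d-1}$
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:good}
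Every table produced by Algorithm~\ref{alg:general} is $(\Lambda,M)$-good for $\eta$. For $0<\delta<1$, a random table is $(\Lambda/\delta,\infty)$-good for $\eta$ with probability at least $1-\delta$. In particular, almost every table is $(K,\infty)$-good for some $K$.
\end{theorem}
\begin{proof}
In the first case $\lambda_{m+1}2^mS_s(m)\le\Phi_s\le\Phi_0\le\Lambda$ for all $m\le M$.

For a random table take $M=\infty$. The sum $\sum_{m\ge0}\lambda_{m+1}2^mS_s(m)$ is non-decreasing in $s$, and its mean is at most $\E\,\Phi_s\le\Lambda$. By monotone convergence its limit has mean at most $\Lambda$, and Markov's inequality applies.
\end{proof}

\section{Fast construction}\label{sec:fast}

In this section $M$ is finite and $\eta_u=\prod_{j\in u}\eta_j$, where $0<\eta_j\le1$ and $\sum_j\eta_j<\infty$. Then $\Lambda=\prod_j(1+\eta_j)-1$. As in the fast constructions of \cite{NC06,BDLNP12}, we write the criterion as a sum over the points and store one product for each point. We count arithmetic operations on real numbers and on $M$-bit words, and regard the polynomials $p_j$ as given.

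\subsection{Calculation of the criterion}

Two infinite series have to be evaluated. The first is of the type summed in \cite{DP05}.

\begin{lemma}\label{lem:kernel}
For $0<x<1$,
\[
  \omega(x):=\sum_{k\ge1}\rho(k)\wal_k(x)=w(\nu(x)),\qquad w(i):=\frac{i-1}{i}-\frac{i}{2(i+1)}.
\]
If $n\ge1$, $e=e_j$, and $p_j^g$ is the exact power of $p_j$ dividing $n$, then
\[
  \bar\omega_j(n):=\sum_{0\ne R\in\G_j}\bar\rho_j(R)\chi(nR)=\frac{ge}{ge+1}-2^{-e}\,\frac{(g+1)e}{(g+1)e+1}.
\]
Both series have absolute sum at most $1$, and both values are at least $-1/4$.
\end{lemma}
\begin{proof}
The sum of $\wal_k(x)$ over $k<2^i$ is $2^i$ if $i<\nu(x)$ and $0$ otherwise. Taking differences in $i$ gives
\[
  \omega(x)=\sum_{i<\nu(x)}\lambda_i-\frac12\sum_{i\le\nu(x)}\lambda_i.
\]
The sum of $\chi(nR)$ over the $2^{\ell e}$ elements of $\G_j$ of order at most $\ell$ is $2^{\ell e}$ if $\ell\le g$ and $0$ otherwise. Taking differences in $\ell$ gives
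\[
  \bar\omega_j(n)=\sum_{i\le ge}\lambda_i-2^{-e}\sum_{i\le(g+1)e}\lambda_i.
\]
The remaining claims are immediate.
\end{proof}

By \eqref{eq:char} and absolute convergence,
\begin{equation}\label{eq:Bprod}
  B_d(m)=-1+\frac1{2^m}\sum_{n<2^m}\ \prod_{j\le d}\bigl(1+\eta_j\omega(x_{n,j})\bigr)\prod_{j>d}\bigl(1+\eta_j\bar\omega_j(n)\bigr).
\end{equation}
The term $n=0$ does not depend on the table, and for $n\ge1$ all $x_{n,j}$ are non-zero. For $1\le n<2^M$ put
\[
  A_j(n)=\frac{1+\eta_j\bar\omega_j(n)}{1+\eta_j\bar\omega_j(1)}>0,
  \qquad
  W(n)=\sum_{m=\mu(n)}^M\lambda_{m+1}=\frac1{\mu(n)+1}-\frac1{M+2}.
\]
We have $A_j(n)=1$ unless $p_j$ divides $n$. The infinite product in \eqref{eq:Bprod} thus equals the positive constant $\prod_{j>d}(1+\eta_j\bar\omega_j(1))$ times a finite product over the prime divisors of $n$. Hence, as a function of $T_d$, the quantity $\Phi_d$ is a constant plus a positive multiple of
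\[
  \Psi(T_d)=\sum_{n=1}^{2^M-1}P_d(n)\,\omega(x_{n,d}),
  \qquad
  P_d(n)=W(n)\prod_{j<d}\bigl(1+\eta_j\omega(x_{n,j})\bigr)\prod_{j>d}A_j(n).
\]
It suffices to find a matrix $T_d$ for which $\Psi$ does not exceed its mean.

\subsection{Choice of the rows}

Fix $d$ and write $p=p_d$, $e=e_d$ and $h=\min(e,M)$. Every $n$ with $1\le n<2^M$ has a unique representation
\[
  n=p^g(z+pn'),\qquad z\ne0,\quad\deg z<e.
\]
Here $\deg z<h$, so we regard $z$ as a vector in $\F_2^h$. We call $(g,z)$ the \emph{type} of $n$. Let $U$ be the leading $h\times h$ block of $T_d$. By Lemma~\ref{lem:rows} the first $ge$ digits of $x_{n,d}$ vanish, and the next $h$ digits are the entries of $Uz\ne0$. If $V(g,z)$ is the sum of $P_d(n)$ over all $n$ of type $(g,z)$, then
\[
  \Psi=\sum_{z\ne0}F_{\nu(Uz)}(z),\qquad F_r(z)=\sum_gV(g,z)\,w(ge+r).
\]

We choose the rows of $U$ from top to bottom by conditional expectations. Suppose that rows $1,\ldots,r-1$ are fixed and the others are random. Let $Z_r$ be the set of $z\ne0$ with $(Uz)_1=\cdots=(Uz)_{r-1}=0$. The terms with $z\notin Z_r$ are already determined. Since $U$ is triangular, $z\mapsto(z_r,\ldots,z_h)$ maps $Z_r$ bijectively onto the non-zero vectors of length $h-r+1$.

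For $z\in Z_r$ the entry of $Uz$ at position $\mu(z)$ is $1$, and those at positions $r,\ldots,\mu(z)-1$ are independent uniform bits. So the conditional mean of $F_{\nu(Uz)}(z)$ is $\bar F_r(z)$, where
\[
  \bar F_{\mu(z)}(z)=F_{\mu(z)}(z),\qquad
  \bar F_i(z)=\tfrac12\bigl(F_i(z)+\bar F_{i+1}(z)\bigr)\quad\text{for }i<\mu(z).
\]
Now fix the entries of row $r$ to the right of the diagonal as $b\in\F_2^{h-r}$. For $z\in Z_r$ with $\mu(z)>r$, the conditional mean becomes $F_r(z)$ if $(Uz)_r=1$ and $\bar F_{r+1}(z)$ otherwise. The conditional mean of $\Psi$ therefore changes by $H_r(b)/2$, where
\begin{equation}\label{eq:H}
  H_r(b)=\sum_{\substack{z\in Z_r\\ \mu(z)>r}}(-1)^{z_r+b\cdot(z_{r+1},\ldots,z_h)}\bigl(\bar F_{r+1}(z)-F_r(z)\bigr).
\end{equation}
The average of $H_r$ over $b$ is zero, so its minimum is at most zero. All its values are obtained from one Walsh--Hadamard transform of length $2^{h-r}$.

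\begin{algorithm}[H]
\caption{Fast CBC construction of direction numbers}\label{alg:fast}
\begin{algorithmic}
\STATE \textbf{Input:} $M$, $s$ and $\eta_1,\eta_2,\ldots$
\STATE \textbf{Output:} $T_1,\ldots,T_s$
\STATE Set $P(n)=W(n)\prod_{j\ge1}A_j(n)$ for $1\le n<2^M$ by sieving
\FOR{$d=1$ \TO $s$}
\STATE Divide $P(n)$ by $A_d(n)$ for all $n$, and accumulate the sums $V(g,z)$
\FOR{$r=1$ \TO $\min(e_d,M)-1$}
\STATE Compute \eqref{eq:H} by a fast Walsh--Hadamard transform
\STATE Use a minimizer of $H_r$ as the free part of row $r$ of $U$
\ENDFOR
\STATE Complete $U$ to a unit upper triangular matrix $T_d$ in any way
\STATE Multiply $P(n)$ by $1+\eta_d\,\omega(x_{n,d})$ for all $n$
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:fast}
Algorithm~\ref{alg:fast} carries out the first $s$ steps of Algorithm~\ref{alg:general}. With $h_d=\min(e_d,M)$, it uses $O(2^M)$ working memory and
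\[
  O\Bigl(2^M(s+\log M)+\sum_{d=1}^sh_d2^{h_d}\Bigr)
\]
operations. This is always $O(sM2^M)$, and it is $O(s2^M)$ if $\log M\le s\le2^M/M^3$.
\end{theorem}
\begin{proof}
The conditional mean of $\Psi$ never increases. Hence $\Phi_d\le\E_{T_d}\Phi_d\le\Phi_{d-1}$.

The sieve visits the multiples of the powers of those $p_j$ that have degree less than $M$. There are at most $2^e/e$ such polynomials of degree $e$, and each costs $O(2^{M-e})$. The total is $O(2^M\log(M+1))$.

Consider step $d$. For each $g$, the maps $f\mapsto p^gf$ and $f\mapsto f\bmod p$ on polynomials of degree less than $M-ge$ are linear, so they can be tabulated with $O(1)$ operations per entry. This yields the types of all $n$ in $O(2^M)$ operations, and there are at most $2^M$ pairs $(g,z)$ to store. The first $M$ digits of $x_{n,d}$ are also linear in $n$, and they determine $\nu(x_{n,d})$.

There are at most $M/e+1$ values of $g$, so $F_r(z)$ and $\bar F_{r+1}(z)$ cost $O(h(M/e+1))=O(M)$ operations for each $z\in Z_r$. As $|Z_r|<2^{h-r+1}$, all rows together cost $O(M2^h)$, including the transforms. Finally,
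\[
  M2^h=(M-h)2^h+h2^h\le2^M+h2^h.
\]
The last assertion follows from $e_d2^{e_d}=O(d\log^3(d+1))$.
\end{proof}

The dimension $s$ only tells the algorithm when to stop. Further coordinates can be appended without changing the earlier ones.

\section{Upper bounds on the worst-case error}\label{sec:upper}

A bound on $S_s(m)$ yields bounds for all faster decaying weights. This is the customary use of Jensen's inequality in CBC constructions.

\begin{lemma}\label{lem:jensen}
Let $1\le\tau<\sigma$ and $D=\sup_{i\ge1}2^{(\tau-\sigma)i}\lambda_i^{-\tau}<\infty$. For any numbers $\zeta_u\ge0$,
\[
  \sum_{\bzero\ne\bk\in\Dual_{m,s}}\zeta_{u(\bk)}2^{-\sigma\mu(\bk)}
  \le\Bigl(\sup_u\frac{\zeta_uD^{|u|}}{\eta_u^\tau}\Bigr)S_s(m)^\tau.
\]
\end{lemma}
\begin{proof}
Use $2^{-\sigma\mu(k)}\le D\rho(k)^\tau$ for $k\ge1$, and $\sum_ia_i^\tau\le(\sum_ia_i)^\tau$ for $a_i\ge0$.
\end{proof}

\subsection{The weighted Sobolev space}

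A \emph{dyadic box} is a product of intervals of the form $[a2^{-i},(a+1)2^{-i})$. The next lemma is a form of the classical double induction for the discrepancy of nets \cite[Chapter~4]{Nie92}.

\begin{lemma}\label{lem:disc}
Let $0<\delta\le1$ and $r,k\in\N_0$. Suppose that a probability measure on $[0,1)^r$ agrees with Lebesgue measure on all dyadic boxes of volume at least $2^{-k}$. Then on every box $[\bzero,\bt)$ the two measures differ by at most $\delta^{-r}((1+\delta)/2)^k$.
\end{lemma}
\begin{proof}
The cases $r=0$ and $k=0$ are trivial. Otherwise split the cube at $x_r=1/2$. Each half has measure $1/2$, and after rescaling it satisfies the hypothesis for $(r,k-1)$. The projection of the lower half to the first $r-1$ coordinates satisfies it for $(r-1,k-1)$. If $t_r\le1/2$, the box lies in the lower half. If $t_r>1/2$, it consists of a box of full height in the lower half and a box in the upper half. By induction the difference is at most
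\[
  \frac12\bigl(\delta^{1-r}+\delta^{-r}\bigr)\Bigl(\frac{1+\delta}2\Bigr)^{k-1}
  =\delta^{-r}\Bigl(\frac{1+\delta}2\Bigr)^k.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:sobolev}
Let the table be $(K,M)$-good for $\eta_u=\prod_{j\in u}\eta_j$, where $\sum_j\eta_j<\infty$. Let $1\le\tau<2$ and suppose that $\gamma_j/\eta_j^\tau\to0$. Then
\[
  \err_{N,s}\le C\,\frac{(\log2N)^\tau}{N^{\tau/2}}\qquad\text{for all $s\ge1$ and $1\le N\le2^M$,}
\]
where $C$ depends only on $K$, $\tau$, $(\gamma_j)$ and $(\eta_j)$.
\end{theorem}
\begin{proof}
Put $\sigma=1+\tau/2\in(\tau,2)$, $\delta=2^{1-\sigma/2}-1\in(0,1)$ and $\zeta_j=\gamma_j/\delta^2$, and let $\zeta_u=\prod_{j\in u}\zeta_j$. The assumptions imply $\sum_j\zeta_j<\infty$.

First consider a block of points $\bx_n$ with $a2^m\le n<(a+1)2^m$, where $m\le M$. As a polynomial, $n=aX^m+n'$ with $\deg n'<m$. By \eqref{eq:char}, the mean of $\wal_{\bk}$ over the block vanishes unless $\bk\in\Dual_{m,s}$. For $\emptyset\ne u\subseteq\{1,\ldots,s\}$ put
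\[
  d_u=\min\{\mu(\bk):\bzero\ne\bk\in\Dual_{m,s},\ u(\bk)\subseteq u\}.
\]
The indicator of a dyadic box with sides $2^{-i_j}$, $j\in u$, is a linear combination of Walsh functions with $u(\bk)\subseteq u$ and $\mu(k_j)\le i_j$. Hence the block integrates it exactly when $\sum_ji_j<d_u$. Since $(1+\delta)/2=2^{-\sigma/2}$, Lemma~\ref{lem:disc} with $k=d_u-1$ gives
\[
  \Delta_u(\bt)^2\le4\,\delta^{-2|u|}\,2^{-\sigma d_u}.
\]
By \eqref{eq:wce}, the squared worst-case error of the block is at most
\[
  4\sum_u\zeta_u2^{-\sigma d_u}
  \le4\sum_{\bzero\ne\bk\in\Dual_{m,s}}2^{-\sigma\mu(\bk)}\sum_{u\supseteq u(\bk)}\zeta_u
  \le4\prod_{j\ge1}(1+\zeta_j)\sum_{\bzero\ne\bk\in\Dual_{m,s}}\zeta_{u(\bk)}2^{-\sigma\mu(\bk)}.
\]
The supremum in Lemma~\ref{lem:jensen} is finite, because $\zeta_jD\eta_j^{-\tau}\le1$ for all but finitely many $j$. So the block has worst-case error at most $C_1(m+2)^\tau2^{-\tau m/2}$.

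The binary expansion of $N$ splits the first $N$ points into such blocks, with distinct values of $m\le\log_2N$. The triangle inequality gives
\[
  N\err_{N,s}\le C_1\sum_{m\le\log_2N}(m+2)^\tau\,2^{(1-\tau/2)m}\le C\,N^{1-\tau/2}(\log2N)^\tau.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:weights}
Let $1<\beta\le2$, and consider either of the following cases.
\begin{enumerate}
\item[(i)] $\sum_j\gamma_j^{1/\beta}<\infty$ and $\eta_j=\min(1,\gamma_j^{1/\beta})$.
\item[(ii)] $\gamma_j=O(j^{-\beta})$ and $\eta_j=1/(j\log_2^2(j+1))$.
\end{enumerate}
Then for every $\varepsilon>0$ the table of Algorithm~\ref{alg:fast} satisfies
\[
  \err_{N,s}\le C_\varepsilon N^{-\beta/2+\varepsilon}\qquad(s\ge1,\ 1\le N\le2^M),
\]
with $C_\varepsilon$ independent of $s$, $N$ and $M$. Almost every table satisfies such a bound for all $N$. In case (ii), neither the constructed table nor the exceptional null set depends on $\beta$ or on the weights $\gamma_j$.
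\end{corollary}
\begin{proof}
In both cases $\gamma_j/\eta_j^\tau\to0$ for all $1\le\tau<\beta$. Apply Theorems~\ref{thm:good}, \ref{thm:fast} and~\ref{thm:sobolev}.
\end{proof}

\subsection{Higher order convergence}

Let $\alpha\ge2$. Digit interlacing \cite{Dic08} turns a Sobol' sequence in dimension $\alpha s$ into a digital sequence $(\by_n)$ in dimension $s$. For $1\le a\le\alpha$, digit number $(r-1)\alpha+a$ of $y_{n,i}$ is digit number $r$ of $x_{n,(i-1)\alpha+a}$. As in \cite{God15}, we attach one weight to each group of $\alpha$ coordinates. Given $0<\eta_i\le1$ with $\sum_i\eta_i<\infty$, put
\[
  J(u)=\{\lceil j/\alpha\rceil:j\in u\},\qquad\eta^{(\alpha)}_u=\prod_{i\in J(u)}\eta_i.
\]
The sum of these numbers is $\prod_i(1+(2^\alpha-1)\eta_i)-1<\infty$, so Theorem~\ref{thm:good} provides good tables for them.

\begin{theorem}\label{thm:higher}
Let the table be $(K,M)$-good for $\eta^{(\alpha)}$. Let $1\le\tau<\alpha$ and suppose that $\gamma_i/\eta_i^\tau\to0$. Then for all $s\ge1$ and $m\le M$, the worst-case error of $\by_0,\ldots,\by_{2^m-1}$ in $\mathcal{W}_{\alpha,s,\gamma}$ is at most $C(m+2)^{2\tau}2^{-\tau m}$, where $C$ depends only on $K$, $\alpha$, $\tau$, $(\gamma_i)$ and $(\eta_i)$.
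\end{theorem}
\begin{proof}
Interlacing the digits of $\bk\in\N_0^{\alpha s}$ gives a bijection $\bk\mapsto\bl\in\N_0^s$ with $\wal_{\bl}(\by_n)=\wal_{\bk}(\bx_n)$ and $u(\bl)=J(u(\bk))$. It maps $\Dual_{m,\alpha s}$ onto the dual net of the interlaced points. The leading digit of a non-zero $k_j$ moves to a position larger than $\alpha(\mu(k_j)-1)$, and each $l_i$ receives at most $\alpha$ such digits. Hence
\[
  r_\alpha(\bl)\le\zeta_{u(\bk)}2^{-\alpha\mu(\bk)},\qquad\zeta_u=\gamma_{J(u)}2^{\alpha|u|}.
\]
Apply Lemma~\ref{lem:jensen} with $\sigma=\alpha$. Since $|u|\le\alpha|J(u)|$, the supremum there is at most
\[
  \prod_{i\ge1}\max\bigl(1,\ \gamma_i\eta_i^{-\tau}\max(1,2^\alpha D)^\alpha\bigr)<\infty.\qedhere
\]
\end{proof}

Up to an arbitrarily small loss in the exponent, this is the order proved for higher order polynomial lattice rules in \cite{BDGP11}. Here it holds for all $m\le M$ with one sequence.

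\section{Lower bounds on the worst-case error}\label{sec:lower}

In this section $\gamma_j=j^{-\beta}$ with $\beta>1$. The \emph{convergence exponent} of a table $T$ is
\[
  r(T,\beta)=\sup\Bigl\{r:\sup_{N,s\ge1}N^r\err_{N,s}<\infty\Bigr\}.
\]
The $L_2$ discrepancy of $N$ points in $[0,1]$ is at least $1/(\sqrt{12}\,N)$, so $r(T,\beta)\le1$ by \eqref{eq:wce}.

Further lower bounds come from two-dimensional projections. We say that two coordinates $j\ne j'$ \emph{collide at level $m$} if the first rows of $C_j$ and $C_{j'}$ agree in their first $m$ entries.

\begin{lemma}\label{lem:collide}
Let $m\ge1$, and suppose that $Y$ pairs of coordinates with polynomials of degree $e$ collide at level $m$. Then for $s\ge2^{e+1}$,
\[
  \err_{2^m,s}^2\ge2^{-13}\,2^{-2\beta(e+1)}\,Y.
\]
\end{lemma}
\begin{proof}
Let $u=\{j,j'\}$ be a colliding pair. For $n<2^m$ the first digits of $x_{n,j}$ and $x_{n,j'}$ are equal, and they are $0$ for exactly half of these $n$. So half of the projected points lie in $[0,1/2)^2$, and $\Delta_u\ge1/2-25/64=7/64$ on $[1/2,5/8]^2$. Thus $\int\Delta_u^2\ge49/64^3>2^{-13}$. Now use \eqref{eq:wce} and $j,j'\le2^{e+1}$.
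\end{proof}

Put $\iota=\lceil\log_2(16e^2)\rceil$, and let $e$ be so large that $2\iota\le e$ and $\pi_e\ge4$. For distinct primitive polynomials $p,p'$ of degree $e$, write $fp'+f'p=1$ with $\deg f,\deg f'<e$. Then $\deg f=\deg f'$. We call $p$ and $p'$ \emph{compatible} if this degree is at least $e-\iota$.

\begin{lemma}\label{lem:compatible}
Each $p$ is incompatible with at most $\pi_e/4$ other primitive polynomials of degree $e$. If $p$ and $p'$ are compatible and $1\le m\le2e-\iota$, then in a random table their coordinates collide at level $m$ with probability $2^{1-m}$.
\end{lemma}
\begin{proof}
Distinct polynomials $p'$ of degree $e$ have distinct inverses $f$ modulo $p$. At most $2^{e-\iota}$ of these have degree less than $e-\iota$, and $2^{e-\iota}\le\pi_e/4$ by \eqref{eq:pi}.

The first rows correspond to $y/p$ and $y'/p'$, where $y$ and $y'$ are independent and uniformly distributed among the polynomials of degree $e-1$. A collision means that
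\begin{equation}\label{eq:collision}
  \deg(yp'+y'p)<2e-m.
\end{equation}
The map $(y,y')\mapsto yp'+y'p$ is a linear bijection from the pairs of polynomials of degree less than $e$ onto the polynomials of degree less than $2e$. So the solutions of \eqref{eq:collision} form a space of dimension $2e-m$, on which the coefficients of $X^{e-1}$ in $y$ and $y'$ agree. This space contains $(X^gf,X^gf')$ with $g=e-1-\deg f$, because $g<\iota\le2e-m$. For that solution the common coefficient is $1$. Hence it is $1$ for exactly half of the solutions, and $2^{2e-m-1}$ of the $2^{2e-2}$ admissible pairs collide.
\end{proof}

\begin{theorem}\label{thm:lower}
\begin{enumerate}
\item[(i)] Almost every table $T$ satisfies $r(T,\beta)=\min(1,\beta/2)$ for all $\beta>1$.
\item[(ii)] There is a table $T$ with $r(T,\beta)\le\beta/2-1/4$ for all $\beta>1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Below, $c>0$ denotes constants that depend only on $\beta$. We use $16e^2\le2^\iota\le32e^2$.

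(i) By Corollary~\ref{cor:weights}(ii) and $r(T,\beta)\le1$, it remains to prove $r(T,\beta)\le\beta/2$. For large $e$ put $m=2e-2\iota\ge e$, and let $Y$ be the number of pairs of degree $e$ that collide at level $m$. There are at least $\pi_e(3\pi_e/4-1)/2\ge\pi_e^2/4$ compatible pairs. Lemma~\ref{lem:compatible} and \eqref{eq:pi} therefore give
\[
  \E Y\ge\frac{2^{2e}}{64e^4}\,2^{1-2e+2\iota}\ge8.
\]
Collisions of disjoint pairs are independent. Each pair meets at most $2\pi_e$ other pairs. Since $m\ge e$, the first row of a third coordinate begins with $m$ prescribed entries with probability at most $2^{1-e}$. Hence
\[
  \E Y^2\le(\E Y)^2+\E Y+2\pi_e2^{1-e}\,\E Y\le(\E Y)^2+2\,\E Y.
\]
By the Cauchy--Schwarz inequality, $Y>0$ with probability at least $\E Y/(\E Y+2)\ge4/5$. These events are independent for different $e$, so almost surely infinitely many of them occur. For such $e$, put $N=2^m$ and $s=2^{e+1}$. Since $2^{2e}=2^{2\iota}N$ and $e\le m$, Lemma~\ref{lem:collide} yields
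\[
  \err_{N,s}\ge c\,2^{-\beta e}\ge c\,N^{-\beta/2}(\log N)^{-2\beta}.
\]

(ii) For each large $e$, select disjoint compatible pairs greedily. This is possible as long as more than $\pi_e/4+1$ polynomials remain, so we obtain at least $\pi_e/4$ pairs. By Lemma~\ref{lem:compatible} we can choose their first rows so that each pair collides at level $m=2e-\iota$. Choose the rest of the table arbitrarily. With $N=2^m$ and $s=2^{e+1}$, Lemma~\ref{lem:collide} and \eqref{eq:pi} give
\[
  \err_{N,s}^2\ge c\,e^{-2}\,2^{(1-2\beta)e}\ge c\,N^{1/2-\beta}(\log N)^{-2\beta-1}.\qedhere
\]
\end{proof}

Thus $\beta\ge2$ is necessary and sufficient for almost every Sobol' sequence to converge with order $N^{-1+\varepsilon}$ independently of the dimension. For $2\le\beta<5/2$ some Sobol' sequences fail to do so.

\end{document}
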